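\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Mob}{\mathsf m}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Cyl}{\Omega_*}
\newcommand{\Cu}{\mathsf C}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\Div}{div}
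\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Regularity of geodesics for nonlinear mobility transport distances and a critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop an interior regularity theory for the geodesics of transport distances with a concave nonlinear mobility on a bounded convex domain. The endpoints are arbitrary bounded densities, and vacuum and saturation are allowed. In every dimension the geodesic is a smooth solution of the formal geodesic equations on an open set that carries all of its momentum. For the mobilities $\rho^\alpha$, $0<\alpha<1$, the momentum is moreover continuous. For the mobility $\rho(1-\rho)$ there is a critical dimension: the momentum of every geodesic is continuous if and only if $d\le5$. For $d\ge6$ a saturated ball can collapse to a point and reopen as a vacuum bubble along a space-time cone. For general symmetric, uniformly concave mobilities vanishing linearly, an ordinary differential equation decides between the two behaviours.
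\end{abstract}

\section{Introduction}

\paragraph{Wasserstein geodesics and nonlinear mobilities.}
Much of the theory of the Wasserstein distance rests on a precise knowledge of its geodesics. Brenier's theorem \cite{Bre} describes them, and Caffarelli's theory \cite{Caf} tells when they are regular. Starting from the Benamou--Brenier formula \cite{BB}, Dolbeault, Nazaret and Savar\'e \cite{DNS} associated with a concave \emph{mobility} $\Mob$ the distance
\begin{equation}\label{dist}
\mathcal W^2_{\Mob,\Omega}(\rho_0,\rho_1)=\inf\Big\{\int_0^1\!\!\int_\Omega\frac{|\ww|^2}{\Mob(\rho)}\,dx\,dt:\ \de_t\rho+\nabla\cdot\ww=0,\ \rho(0)=\rho_0,\ \rho(1)=\rho_1\Big\},
\end{equation}
where the \emph{momentum} $\ww$ has no flux through the boundary of $\Omega\subset\R^d$. Mobilities on a bounded interval were treated in \cite{LM}. The two model cases are $\Mob(r)=r^\alpha$, $0<\alpha<1$, and the exclusion mobility $\Mob(r)=r(1-r)$. Formally, a minimizer has $\ww=\Mob(\rho)\nabla\psi$ with
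\begin{equation}\label{geo}
\de_t\rho+\nabla\cdot(\Mob(\rho)\nabla\psi)=0,\qquad \de_t\psi+\tfrac12\Mob'(\rho)|\nabla\psi|^2=0.
\end{equation}

\paragraph{What is known about the geodesics.}
Carrillo, Lisini, Savar\'e and Slep\v cev \cite{CLSS} found their generalization of McCann's convexity condition by differentiating along \eqref{geo}. They identified the missing description of the geodesics as the obstacle to making this rigorous, and their proof avoids \eqref{geo} altogether. The closest earlier result on the geodesics themselves is due to Cardaliaguet, Carlier and Nazaret \cite{CCN}. For $\Mob(r)=r^\alpha$ on the torus, with $\alpha>1-2/d$, they construct a bounded $BV$ potential with $\nabla\psi\in L^2$ and justify \eqref{geo} in a weak sense. They leave estimates on the potential for other mobilities as an open problem. Geodesics for $r(1-r)$ also appear in multiphase transport \cite{BP}. To our knowledge, no continuity or smoothness theorem was available in several dimensions for either model case.

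\paragraph{Regularity wherever mass moves.}
A Wasserstein geodesic is in general as rough as its endpoints, as the translation of a rough density shows. We prove that strict concavity of $\Mob$ changes this. For both model cases, in every dimension and for arbitrary bounded endpoints, there is an open set $\cO\subset(0,1)\times\Omega$ such that
\[
\text{$(\rho,\psi)$ is a real analytic solution of \eqref{geo} in $\cO$,}\qquad \ww=0\ \text{ a.e.\ outside }\cO .
\]
No regularity of $\rho$ can hold where nothing moves, as one sees by taking $\rho_0=\rho_1$.

\paragraph{A critical dimension.}
The remaining question is how the moving region meets the region at rest. For $\Mob(r)=r^\alpha$ we prove that, in every dimension,
\begin{equation}\label{intro:cont}
\ww\ \text{is continuous in }(0,1)\times\Omega,\qquad |\nabla\psi(t,\cdot)|\le\frac{C}{t(1-t)} .
\end{equation}
For $\Mob(r)=r(1-r)$ we prove that \eqref{intro:cont} holds if $d\le5$, and that \emph{continuity of the momentum fails for every $d\ge6$}. More generally, let $\Mob$ be smooth and uniformly concave on $[0,M]$ and vanish at both ends. Then \eqref{intro:cont} holds whenever the solution of an explicit ordinary differential equation blows up. For symmetric $\Mob$ this condition is also necessary. It is satisfied by all mobilities in this class exactly when $d\le3$.

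\paragraph{The method and its sources.}
As in Lions' approach to first order mean field games \cite{Lions}, developed in \cite{Mun,Por}, we regard \eqref{geo} as a degenerate elliptic equation for $\psi$ in space-time and use Bernstein's method. Continuity of the gradient away from a large degeneracy set was studied in the plane in \cite{DSS,SV}, and in every dimension, for convex degeneracy sets, by Colombo and Figalli \cite{CF}. From \cite{CF} we take the idea of combining a De Giorgi type alternative with Savin's small perturbation theorem \cite{Sav}; see also \cite{GHK} for the use of that theorem in partial regularity. Mooney \cite{Moo} observed that slightly nonconvex functions of the gradient can be subsolutions, and constructed homogeneous singular minimizers for specially designed integrands.

These results concern Lipschitz solutions. Here no Lipschitz bound is given, and for $r(1-r)$ the convex hull of the degeneracy set is the whole space. Our main step is to find the sharp condition under which a weighted gradient $|\nabla\psi|^2F(\Mob'(\rho))$ obeys a maximum principle. One choice of the weight $F$ gives a gradient bound that survives vacuum and saturation, and a second choice gives continuity. The case of equality produces the singular cone.

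\paragraph{Plan of the paper.}
Section \ref{sec:heur} explains formally where the critical dimension comes from. Section \ref{sec:prel} fixes the setting and constructs smooth approximate potentials. In Section \ref{sec:main} we study the differential equation and state the main results, Theorems \ref{th:smooth}, \ref{th:cont} and \ref{th:cone}. Section \ref{sec:smooth} contains the estimates for smooth solutions, and Section \ref{sec:proofs} completes the proofs. We close with some open problems.

\section{Heuristics}\label{sec:heur}
This section is only motivation and is not used in the proofs.

\subsection{The equation for the potential}
The second equation in \eqref{geo} recovers the density from the potential, since $\Mob'(\rho)=z:=-2\de_t\psi/|\nabla\psi|^2$. Define the function $\sigma$ on the range $I$ of $\Mob'$ by
\begin{equation}\label{sigma}
\sigma(\Mob'(r)):=-\Mob(r)\Mob''(r).
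\end{equation}
The continuity equation then becomes
\[
\de_{tt}\psi+2z\nabla\psi\cdot\nabla\de_t\psi+z^2\,\nabla^2\psi\,\nabla\psi\cdot\nabla\psi+\tfrac12\sigma(z)|\nabla\psi|^2\Delta\psi=0 .
\]
For the Wasserstein distance the last term is absent. For $\Mob''<0$ the equation is elliptic where $\ww\ne0$. In the space of gradients $(a,b)=(\de_t\psi,\nabla\psi)$ it degenerates on the line $\{b=0\}$ if $I=\R$. For $r(1-r)$ it degenerates on the two solid paraboloids $\{|a|\ge|b|^2/2\}$, which represent vacuum and saturation.

\subsection{Cones}
The simplest possible singularity is a potential which is radial in $x$ and homogeneous of degree one in $(t,x)$. Its gradient ranges in a surface of revolution $|b|^2F(z)=\text{const}$, and the equation reduces to
\[
q'=q^2+\frac{1+zq}{d-1}\Big(\frac1{\sigma(z)}+\frac d2q^2\Big),\qquad q=-F'/F .
\]
If the solution with $q(0)=0$ exists on all of $I$, the surface joins the two paraboloids, and we expect a singular geodesic passing from saturation to vacuum. If it blows up, the surface can be bent so that it never meets the paraboloids. Its dilations can then serve as barriers which push the gradient towards the degeneracy set, where the momentum vanishes.

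\section{Notation and preliminaries}\label{sec:prel}
Throughout, $\Omega\subset\R^d$ is bounded, open and convex, and $\Cyl:=(0,1)\times\Omega$. We write $y=(t,x)$, $D=(\de_t,\nabla)$, and $\Div$ for the space-time divergence. Gradients are denoted by $p=(a,b)\in\R\times\R^d$. We set $\jz:=\sqrt{1+z^2}$ and $\Cu_r(y):=y+(-r,r)^{1+d}$, $\Cu_r:=\Cu_r(0)$.

\subsection{Mobilities}
Let $M<\infty$ and $\Mob\in C^0[0,M]\cap C^\infty(0,M)$, with $\Mob(0)=\Mob(M)=0$ and $\Mob''<0$ in $(0,M)$. Then $\Mob'$ maps $(0,M)$ onto an interval $I=(z_-,z_+)\ni0$, on which \eqref{sigma} defines $\sigma>0$. We always assume one of the following.
\begin{description}
\item[Case P] (power-like ends). $I=\R$, $c\jz^2\le\sigma\le C\jz^2$ and $|\sigma'|\le C\jz$. This holds when, near each end of $[0,M]$, $\Mob$ is a smooth positive function times a power in $(0,1)$ of the distance to that end. An example is $r^{\alpha_0}(M-r)^{\alpha_1}$ with $\alpha_0,\alpha_1\in(0,1)$.
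\item[Case L] (linear ends). $\Mob\in C^\infty[0,M]$ and $\Mob''<0$ on $[0,M]$. Then $I$ is bounded, $\sigma\in C^\infty(\overline I)$, $\sigma(z_\pm)=0$ and $\sigma'(z_\pm)=-z_\pm$. For $r(1-r)$ one has $\sigma=(1-z^2)/2$.
\end{description}
The mobility $r^\alpha$ on $[0,\infty)$ will be reduced to Case P.

We fix measurable $\rho_0,\rho_1:\Omega\to[0,M]$ with the same mean $\bar\rho\in(0,M)$; the cases $\bar\rho\in\{0,M\}$ are trivial. Unless stated otherwise, constants $c,C>0$ depend only on $\Mob$, $\Omega$ and $\bar\rho$.

\subsection{The distance and its dual problem}
Let $\phi(r,\ww):=|\ww|^2/(2\Mob(r))$ for $r\in[0,M]$, with $0/0=0$, and $\phi:=+\infty$ otherwise. This function is convex and lower semicontinuous, and its conjugate is
\[
H(a,b)=\max_{0\le r\le M}\big(ar+\tfrac12\Mob(r)|b|^2\big).
\]
Taking $r$ on either side of $\bar\rho$ gives
\begin{equation}\label{coer}
H(a,b)-\bar\rho a\ge c\,(|a|+|b|^2).
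\end{equation}
Let $h(z):=\max_r(\Mob(r)-zr)$ and $\mu:=h-zh'$. For $b\neq0$ we have $H=gh(-a/g)$ with $g=|b|^2/2$. For $z=\Mob'(r)\in I$,
\begin{equation}\label{hrel}
h'=-r,\qquad \mu=\Mob(r),\qquad h''=\mu/\sigma,\qquad \mu'=-z\mu/\sigma .
\end{equation}
Hence $H$ is smooth, with positive definite Hessian (see \eqref{hess} below), on
\[
\cU:=\{(a,b):\ b\ne0,\ -2a/|b|^2\in I\}.
\]
The map $DH:\cU\to(0,M)\times(\R^d\setminus\{0\})$ is a diffeomorphism with inverse $D\phi$. Where $D\psi\in\cU$, the system \eqref{geo} says that $(\rho,\ww)=DH(D\psi)$ is divergence free.

A pair $(\rho,\ww)$ on $\Cyl$ is \emph{admissible} if its action $\int_{\Cyl}\phi(\rho,\ww)$ is finite and
\begin{equation}\label{CE}
\int_{\Cyl}(\rho,\ww)\cdot D\zeta=\int_\Omega\big(\zeta(1,\cdot)\rho_1-\zeta(0,\cdot)\rho_0\big)\qquad\forall\,\zeta\in C^\infty(\R^{1+d}).
\end{equation}
Then $0\le\rho\le M$, $\ww\in L^2$, $t\mapsto\rho(t,\cdot)$ is weakly$^*$ continuous, and \eqref{CE} extends to $\zeta\in W^{1,2}(\Cyl)$. The \emph{geodesic} is the admissible pair of least action. The next statement is essentially known \cite{DNS,LM,CCN}.

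\begin{proposition}\label{pr:dual}
The geodesic $(\rho,\ww)$ exists and is unique. The duality gap
\[
\cG(\zeta):=\int_{\Cyl}\big[H(D\zeta)+\phi(\rho,\ww)-(\rho,\ww)\cdot D\zeta\big],
\]
whose integrand is nonnegative, has infimum $0$ over $\zeta\in C^\infty(\R^{1+d})$.
\end{proposition}
\begin{proof}
Solve $\Delta f=\rho_0-\bar\rho$ with Neumann conditions. The pair $((1-t^2)\rho_0+t^2\bar\rho,\,2t\nabla f)$ joins $\rho_0$ to $\bar\rho$, and its action is finite because its mobility is at least $t^2\Mob(\bar\rho)$. The same holds for $\rho_1$, so admissible pairs exist.

Let $\Lambda(D\zeta)$ be the right side of \eqref{CE} and $s:=\sup_\zeta\{\Lambda(D\zeta)-\int H(D\zeta)\}$. Every admissible pair has action at least $s$. By the Hahn--Banach theorem, $\Lambda$ extends to a vector measure on $\overline{\Cyl}$ with $\Lambda(p)\le s+\int H(p)$ for all continuous fields $p$, and hence for all bounded Borel fields. Fields supported on null sets show that $\Lambda$ has a density $(\rho,\ww)$. Optimizing in $p$ gives $\int\phi(\rho,\ww)\le s$. This proves existence and $\inf\cG=0$.

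If two pairs are minimal, $\phi$ is affine between their values at almost every point. Since $\Mob$ is strictly concave, this forces the momenta to coincide. The densities then coincide by \eqref{CE}.
\end{proof}

\subsection{Smooth approximate potentials}
We regularize $H$ without changing its structure. In Case P set $\sigma_\delta:=\sigma$ and $h_\delta:=h$. In Case L fix a smooth $\chi$ with $0\le\chi'\le1$, $\chi(s)=1$ for $s\le1/2$ and $\chi(s)=s$ for $s\ge2$. For small $\delta>0$ put
\[
\sigma_\delta:=\delta\chi(\sigma/\delta)\ge\sigma\ \text{ on }I,\qquad\sigma_\delta:=\delta\ \text{ on }\R\setminus I,
\]
and let $h_\delta$ solve $\sigma_\delta h_\delta''=h_\delta-zh_\delta'$ on $\R$, with $h_\delta=h$ on the interval $\{\sigma\ge2\delta\}$.

The function $\mu_\delta:=h_\delta-zh_\delta'$ satisfies $\mu_\delta'=-zh_\delta''=-z\mu_\delta/\sigma_\delta$. In Case L it is therefore positive, and at most $C\delta$ outside $\{\sigma\ge2\delta\}$. The integral of $h_\delta''=-\mu_\delta'/z$ over that region is also at most $C\delta$. So in both cases
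\begin{equation}\label{hbounds}
|h_\delta'-h'|\le C\delta,\qquad 0<\mu_\delta\le C,\qquad 0<h_\delta''\le C .
\end{equation}
For $\eps>0$ define
\begin{equation}\label{gz}
g:=\tfrac12|b|^2+\eps,\qquad z:=-a/g,\qquad H_{\eps,\delta}(a,b):=g\,h_\delta(z).
\end{equation}
Then $|H_{\eps,\delta}-H|\le C(\eps+\delta|a|)$, and $H_{\eps,\delta}\to H$ in $C^\infty_{\rm loc}(\cU)$ as $\eps,\delta\to0$. Moreover $DH_{\eps,\delta}=(-h_\delta',\mu_\delta b)$ and
\begin{equation}\label{hess}
D^2H_{\eps,\delta}\,(\tilde a,\tilde b)\cdot(\tilde a,\tilde b)=\frac{h_\delta''}{g}\Big[(\tilde a+z\,b\cdot\tilde b)^2+\sigma_\delta\, g\,|\tilde b|^2\Big].
\end{equation}

\begin{lemma}\label{le:approx}
There are $\eps_k,\delta_k\to0$, uniformly bounded smooth convex open sets $\Omega_k\supset\overline\Omega$, and Lipschitz functions $\psi_k$ on $[0,1]\times\overline\Omega_k$, smooth in $(0,1)\times\overline\Omega_k$, such that, with $H_k:=H_{\eps_k,\delta_k}$,
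\begin{equation}\label{EL}
\Div DH_k(D\psi_k)=0,\qquad \de_{\nn}\psi_k=0\ \text{ on }(0,1)\times\de\Omega_k,\qquad \cG(\psi_k)\le1/k .
\end{equation}
For $0<s<s'<1$ they satisfy
\begin{equation}\label{energy}
\int_s^{s'}\!\!\int_\Omega\big(|\de_t\psi_k|+|\nabla\psi_k|^2\big)\le C\big(1+\|\nabla\psi_k(s)\|_{L^2(\Omega)}+\|\nabla\psi_k(s')\|_{L^2(\Omega)}\big).
\end{equation}
\end{lemma}
\begin{proof}
Choose a smooth $\zeta$, and then a smooth strictly convex $\Omega_k\supset\overline\Omega$ close to $\Omega$, with
\begin{equation}\label{zeta}
\cG(\zeta)+\int_0^1\!\!\int_{\Omega_k\setminus\Omega}H(D\zeta)<\frac1{2k}.
\end{equation}
By density in $W^{1,2}$ we may assume $\de_{\nn}\zeta=0$ on $[0,1]\times\de\Omega_k$. For fixed $\eps,\delta$ we solve the equation and the Neumann condition in \eqref{EL}, with $\psi=\zeta$ at $t=0,1$.

We first construct barriers. By \eqref{hess} and $\sigma_\delta\le C\jz^2$, there is $C_0=C_0(\eps,\zeta)$ such that $\zeta(0,\cdot)\pm f(t)$ is a supersolution, respectively a subsolution, if $f''+C_0(1+f'^2)\le0$. For $N$ large, $f(t)=\log(1+Nt)/(2C_0)$ has this property on $[0,N^{-1/2}]$, and $f(N^{-1/2})\ge2\sup|\zeta|$. Let $L:=f'(0)+\sup|\nabla\zeta|$.

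Modify $H_{\eps,\delta}$ outside $\{|p|\le3L\}$ into a smooth uniformly convex function of $(a,|b|)$ with bounded Hessian. Let $\psi$ minimize the modified integral over $(0,1)\times\Omega_k$ with the given values at $t=0,1$. By the regularity theory for conormal problems \cite[Ch.~10]{LU}, $\psi$ is smooth in $(0,1)\times\overline\Omega_k$ and $\de_{\nn}\psi=0$. Comparison with constants and with the barriers gives $|\psi(t,\cdot)-\zeta(0,\cdot)|\le Lt$, and similarly at $t=1$. Comparison with time translates then gives $|\de_t\psi|\le L$.

Suppose that $\psi(t,x)-\psi(t,x')-L|x-x'|$ has a positive maximum. Then $0<t<1$ and $x\neq x'$. Neither point lies on $\de\Omega_k$: by the Neumann condition and strict convexity, moving it inwards would increase the value. So the difference between $\psi$ and its translate by $x-x'$ has an interior maximum. By the strong maximum principle it is constant up to $t=0$, which contradicts the choice of $L$. Thus $|\nabla\psi|\le L$. Consequently $\psi$ solves the unmodified equation, and by convexity it minimizes $\int H_{\eps,\delta}(D\psi)$.

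The boundary data determine $\int\de_t\psi$. Hence minimality and \eqref{coer} bound $\int|\de_t\psi|$ uniformly for small $\eps,\delta$. It follows that $\int H(D\psi)\le\int H(D\zeta)+o(1)$ on $(0,1)\times\Omega_k$ as $\eps,\delta\to0$. Since $H\ge0$, \eqref{CE} and \eqref{zeta} give $\cG(\psi)\le1/k$ for small $\eps,\delta$.

Finally, the bound on the gap and the continuity equation give
\[
\int_s^{s'}\!\!\int_\Omega\big(H(D\psi_k)-\bar\rho\,\de_t\psi_k\big)\le1+\Big[\int_\Omega\psi_k\,(\rho-\bar\rho)\Big]_{t=s}^{t=s'} .
\]
Now \eqref{energy} follows from \eqref{coer} and Poincar\'e's inequality.
\end{proof}

\subsection{Flat solutions}
We use Savin's theorem \cite{Sav} for the operators $(\Sigma,p)\mapsto\tr(D^2H_k(p_0+p)\Sigma)$. They are elliptic everywhere and vanish at $\Sigma=0$. For $p_0$ in a compact subset of $\cU$ and $k$ large, they are uniformly elliptic and uniformly $C^2$ near the origin. The theorem then takes the following form, with a fixed $\beta\in(0,1)$.

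\begin{theorem}[Savin]\label{th:savin}
For every compact $K\subset\cU$ and $\eta>0$ there are $e>0$ and $k_0$ with the following property. If $k\ge k_0$, $p_0\in K$, and $\psi$ is a smooth solution of $\Div DH_k(D\psi)=0$ in $B_1\subset\R^{1+d}$ with $\osc_{B_1}(\psi-p_0\cdot y)\le e$, then $\|D\psi-p_0\|_{C^{1,\beta}(B_{1/2})}\le\eta$.
\end{theorem}

\section{Regularity of geodesics and the no-cone condition}\label{sec:main}

\subsection{The no-cone condition}
In this subsection $\Mob$ is in Case L. For $n\ge2$ let
\[
R_n(z,q):=q^2+\frac{1+zq}{n-1}\Big(\frac1{\sigma(z)}+\frac n2q^2\Big).
\]
Where $zq\ge0$, this function is positive and decreasing in $n$.

\begin{definition}
The \emph{no-cone condition} $NC(\Mob,n)$ holds if the solution of
\begin{equation}\label{ODE}
q'=R_n(z,q),\qquad q(0)=0,
\end{equation}
blows up at a point of $(0,z_+)$ and at a point of $(z_-,0)$. By $NC(\Mob,1)$ we mean $NC(\Mob,2)$.
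\end{definition}
By comparison, the condition for $n$ implies it for all smaller $n$. Replacing $\Mob(r)$ by $\Mob(M-r)$ corresponds to $(z,q)\mapsto(-z,-q)$, so we give the arguments only for $z\ge0$.

\begin{lemma}[Profiles]\label{le:profile}
There is $A\ge2$, depending only on $\Mob$, with the following properties.
\begin{enumerate}
\item[(i)] If the solution of \eqref{ODE} exists on $[0,z_+)$, then $q<A/\sqrt\sigma$ there. In particular $q$ is integrable.
\item[(ii)] Assume $NC(\Mob,n)$ and let $\hat q$ be either $A/\sqrt\sigma$ or $A/\sigma$. There is $q\in C^\infty(I)$ with $zq\ge0$, $q'<R_n(z,q)$ on $I$, and $|q|=\hat q$ near $z_\pm$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $[0,z_+]$ we have $\sqrt\sigma+z\ge2c$ for some $c>0$. Choose $A\ge2$ with $A>\max|\sigma'|$ and $2cA\ge\max|\sigma'|$. Since $R_n\ge q^2+zq^3/2$,
\begin{equation}\label{thresh}
R_n(z,q)+\frac{\sigma'q}{2\sigma}\ge\frac{c\,q^2}{\sqrt\sigma}\qquad\text{whenever }q\sqrt\sigma\ge A .
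\end{equation}
Once $v=q\sqrt\sigma$ reaches $A$, it therefore satisfies $v'\ge cv^2/\sigma$. As $1/\sigma$ is not integrable at $z_+$, it blows up before $z_+$. This proves (i).

Both functions $\hat q$ satisfy $\hat q'<R_n(z,\hat q)$ on $[0,z_+)$, the first by \eqref{thresh} and the second because $\hat q'<\hat q^2$. By $NC(\Mob,n)$ and continuous dependence, for small $\eta>0$ the solution of $q'=R_n-\eta$, $q(0)=0$, is increasing and meets $\hat q$. Follow it up to the first meeting point, and follow $\hat q$ afterwards. The strict inequality survives a smoothing of the corner.
\end{proof}

\begin{proposition}\label{pr:dim}
\begin{enumerate}
\item[(a)] $NC(\Mob,d)$ holds for every $\Mob$ in Case L if $d\le3$.
\item[(b)] For $\Mob(r)=r(1-r)$ it holds if and only if $d\le5$.
\item[(c)] There is $\Mob$ in Case L, with $\Mob(r)=\Mob(M-r)$, for which it fails for all $d\ge4$.
\end{enumerate}
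\end{proposition}
\begin{proof}
(a) For $n=3$, by \eqref{hrel}, $v=q\sqrt\mu$ satisfies
\[
v'=\sqrt\mu\,\Big(R_3-\frac{zq}{2\sigma}\Big)\ge\frac{3z}{4\mu}\,v^3 .
\]
Since $v>0$ for $z>0$ and $1/\mu$ is not integrable at $z_+$, $v$ blows up before $z_+$.

(b) Put $z=\sin\vartheta$ and $v=q\cos\vartheta$. Then \eqref{ODE} becomes
\[
2(n-1)\frac{dv}{d\vartheta}=4+(3n-2)v^2+v\,(nv^2-2n+6)\tan\vartheta,\qquad v(0)=0 .
\]
We compare $v$ with $u=\tan(\vartheta/2)$, for which $du/d\vartheta=(1+u^2)/2$ and $\tan\vartheta=2u/(1-u^2)$. Inserting $u$, the right side minus the left side equals
\[
\frac{u^2(1+u^2)}{1-u^2}\ge0\quad\text{if }n=5,\qquad\qquad-(1+u^2)<0\quad\text{if }n=6 .
\]
For $n=6$ we get $0\le v\le u<1$ on $[0,\pi/2)$, so there is no blow-up. For $n=5$ we get $v\ge u$, so $v$ exceeds $0.9>\sqrt{4/5}$ before $\pi/2$. From then on $dv/d\vartheta\ge cv^3\tan\vartheta$, and $v$ blows up before $\pi/2$.

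(c) Take $M=1$ and $-\Mob''=k:=\kappa+k_\kappa$. Here $\kappa>0$ is small, and $k_\kappa\ge0$ is smooth, symmetric about $1/2$, supported in $[\frac12-\kappa,\frac12+\kappa]$, with integral $2$. As a function of $r\le1/2$, the solution for $n=4$ satisfies
\[
-\frac{dq}{dr}=kq^2+\frac{1+zq}3\Big(\frac1\Mob+2kq^2\Big),\qquad q(1/2)=0 .
\]
On $[\frac12-\kappa,\frac12]$ the right side is at most $C(1+kq)$ while $q\le1$, with an absolute constant. Gronwall's lemma gives $q\le C\kappa$ there. On $(0,\frac12-\kappa)$ we have $k=\kappa$, $1\le z\le2$ and $\Mob\ge zr$. At $\bar q=10r^{-2/5}$ the right side is thus at most $(\frac{11}{30}+C\kappa)\bar q/r<-d\bar q/dr$. Hence $q\le\bar q$, and there is no blow-up.
\end{proof}

\subsection{Main results}
In the first two theorems $(\rho,\ww)$ is the geodesic between arbitrary measurable densities $\rho_0,\rho_1:\Omega\to[0,M]$ with mean $\bar\rho\in(0,M)$.

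\begin{theorem}[Smoothness of the moving part]\label{th:smooth}
Let $\Mob$ be in Case P or L, and $d\ge1$. There are an open set $\cO\subset\Cyl$ and $\psi\in BV_{\rm loc}(\Cyl)$, with $\nabla\psi\in L^2_{\rm loc}$, such that
\begin{enumerate}
\item[(i)] $\ww=\Mob(\rho)\nabla\psi$ a.e.\ in $\Cyl$, and $\ww=0$ a.e.\ outside $\cO$;
\item[(ii)] in $\cO$, the functions $\rho,\psi$ are smooth, $0<\rho<M$, $\nabla\psi\ne0$, and \eqref{geo} holds classically.
\end{enumerate}
If $\Mob$ is real analytic near the values of $\rho$ in $\cO$, then $\rho$ and $\psi$ are real analytic in $\cO$.
\end{theorem}

\begin{theorem}[Continuity of the momentum]\label{th:cont}
Let $\Mob$ be in Case P, or in Case L with $NC(\Mob,d)$. Then $\ww$ is continuous in $\Cyl$, and Theorem \ref{th:smooth} holds with $\cO=\{\ww\ne0\}$ and
\[
|\nabla\psi(t,x)|\le\frac{C}{t(1-t)}\qquad\text{a.e.\ in }\Cyl .
\]
The constant $C$, and the modulus of continuity of $\ww$ on a given compact subset of $\Cyl$, depend only on $\Mob$, $\Omega$ and $\bar\rho$. In Case P, $\nabla\psi$ is continuous as well.
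\end{theorem}

\begin{theorem}[Conical singularities]\label{th:cone}
Let $\Mob$ be in Case L, with $\Mob(r)=\Mob(M-r)$, and suppose that $NC(\Mob,d)$ fails. Let $\Omega$ be the unit ball, $B$ the concentric ball of half its volume, $\rho_0=M\mathbf 1_B$ and $\rho_1=M-\rho_0$. Then there is $c_*>0$ such that, near the point $(\frac12,0)$, the geodesic satisfies
\[
\rho=M\ \text{ in }\{|x|<c_*(\tfrac12-t)\},\qquad \rho=0\ \text{ in }\{|x|<c_*(t-\tfrac12)\}.
\]
No representative of $\ww$ is continuous at $(\frac12,0)$.
\end{theorem}

Together with Proposition \ref{pr:dim}, the last two theorems give the critical dimensions.

\begin{corollary}[Critical dimension]
For $\Mob(r)=r(1-r)$, all geodesics in all bounded convex domains of $\R^d$ have continuous momentum if and only if $d\le5$. The same property holds for every mobility in Case L if and only if $d\le3$.
\end{corollary}

\begin{corollary}[Power mobilities]\label{co:power}
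Let $\Mob(r)=r^\alpha$ on $[0,\infty)$, $0<\alpha<1$, $d\ge1$, and let $\rho_0,\rho_1\in L^\infty(\Omega)$ be nonnegative with the same positive mass. Then the conclusions of Theorems \ref{th:smooth} and \ref{th:cont} hold as in Case P, with constants depending also on $\max_i\|\rho_i\|_\infty$. In particular $\ww$ and $\nabla\psi$ are continuous, and $\rho,\psi$ are real analytic in $\{\ww\neq0\}$.
\end{corollary}

\section{Gradient estimates in the smooth case}\label{sec:smooth}
In this section $\psi=\psi_k$ with $k$ large. We drop the indices from $\eps_k$, $\delta_k$, $\sigma_\delta$, $h_\delta$, $\mu_\delta$, and evaluate \eqref{gz} at $(a,b)=D\psi$. Set
\begin{gather*}
\dot v:=\de_tv+z\,b\cdot\nabla v,\qquad \Gamma(u,v):=\dot u\dot v+\sigma g\,\nabla u\cdot\nabla v,\qquad\Gamma(v):=\Gamma(v,v),\\
\cA v:=\de_{tt}v+2z\,b\cdot\nabla\de_tv+z^2\,\nabla^2v\,b\cdot b+\sigma g\Delta v ,\\
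S:=\nabla^2\psi,\qquad T:=\tr S,\qquad \omega:=b/\sqrt{2g},\qquad \xi:=\sqrt{2g}\,\nabla z .
\end{gather*}
Note that $|\omega|^2=1-\eps/g$. By \eqref{hess} the equation is $\cA\psi=0$. Differentiating $\de_t\psi=-zg$ in $x$ gives the first two identities below. They imply $\cA\psi=g(\sigma T-\dot z)$, whence the third:
\begin{equation}\label{first}
\dot b=-g\nabla z,\qquad \dot g=-g\,\omega\cdot\xi,\qquad \dot z=\sigma T .
\end{equation}

\begin{lemma}\label{le:basic}
Let $F>0$ be smooth, $q:=-F'/F$ and $Q:=gF(z)$. Put
\begin{equation}\label{XY}
X:=(\log Q)^{\textstyle\cdot}=-\omega\cdot\xi-q\sigma T,\qquad Y:=\sqrt{2g}\,\nabla\log Q=2S\omega-q\xi ,
\end{equation}
\[
\cB:=(1+zq)\big(\sigma|S|^2+\tfrac12|\xi|^2\big)+(q^2-q')\,\sigma\big(\sigma T^2+\tfrac12|\xi|^2\big).
\]
Then, regarding $Q$ as a function of $p$ and summing over space-time indices,
\begin{gather}
\sum_{i,j}Q_{p_ip_j}\Gamma(\de_i\psi,\de_j\psi)=Q\,\cB,\label{id1}\\
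\cA\log Q=\cB+\sigma'TX-X^2-\tfrac\sigma2|Y|^2-2(\omega\cdot\xi)X-\sigma T\,\omega\cdot Y+z\,\xi\cdot Y.\label{id2}
\end{gather}
\end{lemma}
\begin{proof}
We have $D_p^2Q=(F-zF')\operatorname{diag}(0,\mathrm{Id})+gF''\,D_pz\otimes D_pz$, with $F-zF'=(1+zq)F$ and $F''=(q^2-q')F$. By \eqref{first},
\[
\sum_{i=1}^d\Gamma(\de_{x_i}\psi)=g\big(\sigma|S|^2+\tfrac12|\xi|^2\big),\qquad\Gamma(z)=\sigma\big(\sigma T^2+\tfrac12|\xi|^2\big).
\]
This gives \eqref{id1}.

Let $v=\de_i\psi$ be any first derivative, so that $\de_iz=-\dot v/g$ and $\de_ib=\nabla v$. Differentiate $\dot z=\sigma T$ and multiply by $-g$ to get
\[
\ddot v+(2\omega\cdot\xi-\sigma'T)\dot v-zg\nabla z\cdot\nabla v+\sigma g\Delta v=0 .
\]
Since $(zb)^{\textstyle\cdot}=\sigma Tb-zg\nabla z$, this reads
\[
\cL v:=\cA v+(2\omega\cdot\xi-\sigma'T)\dot v+(\sigma Tb-2zg\nabla z)\cdot\nabla v=0 .
\]
By the chain rule and \eqref{id1}, $\cL\log Q=\cB-\Gamma(\log Q)$. This is \eqref{id2}.
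\end{proof}

The dimension enters through the next inequality, which is of refined Kato type.

\begin{lemma}\label{le:kato}
Let $n=\max\{d,2\}$, $\sigma>0$, $|\omega|=1$, $zq\ge0$ and $q'<R_n(z,q)$. Then the quadratic form $\cB$ in $(S,\xi)$ is positive definite on the subspace $\{X=0,\ Y=0\}$ defined by the right sides in \eqref{XY}.
\end{lemma}
\begin{proof}
Let $\theta:=\sigma q^2/2$, and let $\xi_\perp$ be the part of $\xi$ orthogonal to $\omega$. On the subspace we have $\omega\cdot\xi=-q\sigma T$ and $S\omega=q\xi/2$. Hence $S\omega\cdot\omega=-\theta T$, and the block of $S$ on $\omega^\perp$ has trace $(1+\theta)T$. Therefore
\begin{align*}
\sigma|S|^2+\tfrac12|\xi|^2&\ge\Big(\theta^2+\frac{(1+\theta)^2}{n-1}+\theta\Big)\sigma T^2+\frac{1+2\theta}2|\xi_\perp|^2\\
&\ge\frac{1+n\theta}{n-1}\Big((1+\theta)\sigma T^2+\tfrac12|\xi_\perp|^2\Big)=\frac{1+n\theta}{n-1}\big(\sigma T^2+\tfrac12|\xi|^2\big).
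\end{align*}
Thus $\cB\ge\sigma(R_n-q')(\sigma T^2+\frac12|\xi|^2)$. If $T=0$ and $\xi=0$, then $\cB\ge\sigma|S|^2$.
\end{proof}

In Case L the term $\sigma'TX$ in \eqref{id2} is the difficulty, since $\sigma$ vanishes at vacuum and saturation while $\sigma'$ does not. We choose $F$ with a square root behaviour there, so that this term acquires a good sign.

\begin{lemma}\label{le:weight}
Under the assumptions of Theorem \ref{th:cont} there is a smooth $F$, depending on $\delta$, with $c\le F\le\jz$ and $1+zq\ge0$, such that wherever $Q\ge1$
\begin{equation}\label{key}
\cA\log Q\ge-C\big(X^2+\jz^2|Y|^2\big),\qquad \Gamma(\psi)\ge c\,g^2\jz^2 .
\end{equation}
The constants do not depend on $k$. In Case P, $F=\jz^\gamma$ with a fixed $\gamma\in(0,\frac12]$.
\end{lemma}
\begin{proof}
By \eqref{id2}, $\sigma\le C\jz^2$ and Young's inequality, the first estimate follows from
\begin{equation}\label{key2}
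\cB+\sigma'TX\ge c\,(\sigma|S|^2+|\xi|^2)-C(X^2+|Y|^2).
\end{equation}

\emph{Case P.} For $F=\jz^\gamma$ we have $1+zq\ge\frac12$ and $q^2-q'\ge-\gamma\jz^{-2}$. If $\gamma$ is small, this gives $\cB\ge\frac14(\sigma|S|^2+\frac12|\xi|^2)$. Since $|\sigma'|\le C\sqrt\sigma$, \eqref{key2} follows.

\emph{Case L.} Start from the profile of Lemma \ref{le:profile}(ii) with $n=\max\{d,2\}$ and $\hat q=A/\sqrt\sigma$. We describe $z\ge0$; the other side is symmetric. Fix $z_1\in(0,z_+)$, inside the region where $q=\hat q$, such that the unregularized $\sigma$ satisfies $0\le-\sigma'/z\le4/3$ on $[z_1,z_+]$. Keep $q$ on $[0,z_1]$, and set $q=A/\sqrt{\sigma_\delta}$ on $[z_1,z_+]$. Beyond $z_+$ let $q$ decrease smoothly to $0$, and vanish from $z_++\delta$ on. For small $\delta$ this function is smooth and $\int|q|\le C$. So $F:=\exp(-\int_0^zq)$ satisfies $c\le F\le1$. In particular $Q\ge1$ implies $g\ge1$ and $|\omega|^2\ge1-\eps$.

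On $[0,z_1]$ nothing depends on $\delta$. By Lemma \ref{le:kato} and compactness, for $C$ large the form $\cB+\sigma'TX+C(X^2+|Y|^2)$ is uniformly positive definite when $|\omega|=1$. This persists for $|\omega|$ close to $1$ and gives \eqref{key2}.

On $[z_1,z_+]$ write $\sigma'=-\kappa z$, with $0\le\kappa\le4/3$, and $\tau:=\sqrt\sigma\,T$. Then $\sigma q'=\kappa zq/2$ and $X=-\omega\cdot\xi-A\tau$, so that
\[
\sigma'TX=\kappa zq\Big(\tau^2+\frac{\tau\,\omega\cdot\xi}A\Big).
\]
Dropping nonnegative terms, we obtain
\[
\cB+\sigma'TX\ge\sigma|S|^2+\tfrac12|\xi|^2+zq\Big[\Big(\frac12-\frac\kappa4\Big)|\xi|^2+\kappa\Big(\frac{\tau^2}2+\frac{\tau\,\omega\cdot\xi}A\Big)\Big].
\]
Since $A\ge2$, the square bracket is at least $(\frac12-\frac{3\kappa}8)|\xi|^2\ge0$.

On $[z_+,\infty)$ we have $\sigma'=0$, $q\ge0$ and $q'\le0$, so \eqref{key2} is immediate.

It remains to estimate $\Gamma(\psi)=g^2\big(z^2(2|\omega|^2-1)^2+2\sigma|\omega|^2\big)$. In Case L, and in Case P for $|z|\le1$, the condition $Q\ge1$ makes $|\omega|$ close to $1$, and $z^2+\sigma\ge c\jz^2$. In Case P for $|z|\ge1$ we use $\sigma\ge cz^2$ and the fact that $2|\omega|^2-1$ and $|\omega|$ do not vanish together.
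\end{proof}

\begin{proposition}[Gradient bound]\label{pr:lip}
Under the assumptions of Theorem \ref{th:cont}, with $F$ as in Lemma \ref{le:weight},
\[
|\nabla\psi|^2\le CQ\le\frac{C}{t^2(1-t)^2}\qquad\text{in }(0,1)\times\Omega_k .
\]
\end{proposition}
\begin{proof}
Fix $t_0\in(0,1)$. Let $\ell:=\frac12\min\{t_0,1-t_0\}$, $Z:=[t_0-\ell,t_0+\ell]\times\overline\Omega_k$ and $\varpi:=1+\osc_Z\psi$. Add a constant so that $0\le\psi\le\varpi$ on $Z$. With $\eta:=1-(t-t_0)^2/\ell^2$ and a small $\kappa>0$, consider a maximum point on $Z$ of
\[
\Phi:=\log Q+\log\eta+\frac{\kappa\psi^2}{2\varpi^2}.
\]
There $\eta>0$. On the lateral boundary $\de_{\nn}\de_t\psi=0$, and $\de_{\nn}g\le0$ by convexity of $\Omega_k$. Hence $\de_{\nn}\Phi=(1+zq)\de_{\nn}g/g\le0$. So $D\Phi=0$ and $D^2\Phi\le0$ at the maximum point, even if it lies on the boundary.

Suppose that $Q\ge1$ there. From $D\Phi=0$ and $|\dot\psi|\le|z|g$ we get
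\[
X^2+\jz^2|Y|^2\le\frac C{\ell^2\eta^2}+C\kappa^2\frac{g^2\jz^2}{\varpi^2}.
\]
Since $\cA(\psi^2/2)=\Gamma(\psi)$, \eqref{key} yields
\[
0\ge\cA\Phi\ge-\frac C{\ell^2\eta^2}+(c\kappa-C\kappa^2)\frac{g^2\jz^2}{\varpi^2}.
\]
For a fixed small $\kappa$ this gives $\eta Q\le\eta g\jz\le C\varpi/\ell$. The same bound on $\eta Q$ is trivial if $Q<1$. Therefore $Q(t_0,\cdot)\le C\varpi/\ell$.

Let $\Theta:=\sup\,\min\{t,1-t\}|\nabla\psi|$, which is finite. On $Z$ we have $|\nabla\psi|\le\Theta/\ell$. This controls the oscillation of $\psi$ in space, and by \eqref{energy} also the oscillation in time of its mean over $\Omega$. So $\varpi\le C(1+\Theta)/\ell$, and $\ell^2Q(t_0,\cdot)\le C(1+\Theta)$. Since $|\nabla\psi|^2\le CQ$, we conclude that $\Theta^2\le C(1+\Theta)$, and hence $\Theta\le C$.
\end{proof}

For continuity we need a second function of the gradient, which vanishes on the degeneracy set. In Case P let $\tilde F:=1$. In Case L let $\tilde F:=\exp(-\int_0^zq)$, where $q$ is the profile of Lemma \ref{le:profile}(ii) with $\hat q=A/\sigma$; then $\tilde F\to0$ at $z_\pm$. The function
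\[
P(a,b):=\tfrac12|b|^2\tilde F(-2a/|b|^2)\ \text{ on }\cU,\qquad P:=0\ \text{ elsewhere},
\]
is continuous. By Proposition \ref{pr:lip}, on each compact subset of $\Cyl$ the gradients $D\psi_k$ lie in a fixed set
\[
\cK=\{|b|\le K\}\ \text{ (Case L)},\qquad \cK=\{|b|\le K,\ |b|^{2-2\gamma}|a|^\gamma\le K\}\ \text{ (Case P)}.
\]
Although $\cK$ is unbounded, $\cK\cap\{P\ge\lambda\}$ is a compact subset of $\cU$ for every $\lambda>0$.

\begin{proposition}[Alternative]\label{pr:alt}
Under the assumptions of Theorem \ref{th:cont}, given $K,\lambda,r_0>0$ there are $r,C_1>0$ and $k_1$ with the following property. If $k\ge k_1$ and $D\psi_k\in\cK$ on $\Cu_{r_0}(y_0)\subset\Cyl$, then on $B_r(y_0)$
\[
\text{either}\quad P(D\psi_k)\le2\lambda,\qquad\text{or}\quad P(D\psi_k)\ge\lambda\ \text{ and }\ \|D\psi_k\|_{C^{1,\beta}}\le C_1 .
\]
\end{proposition}
\begin{proof}
Constants may now depend on $K$ and $\lambda$. We write $P$ also for $P(D\psi)$, and $\mathbf A:=D^2H_k(D\psi)$.

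\emph{Step 1: a strict subsolution.} Let $p\in\cU$, and let $\Sigma\ne0$ be a symmetric matrix with $\tr(D^2H(p)\Sigma)=0$ and $\Sigma\,DP(p)=0$. We claim that
\[
\tr\big(D^2H(p)\,\Sigma\,D^2P(p)\,\Sigma\big)>0 .
\]
Indeed, \eqref{id1} is an algebraic identity in the first and second derivatives of $\psi$ at one point, and it holds for $\eps=\delta=0$ on $\cU$. So the trace is a positive multiple of $\cB$, computed for $\tilde F$. The first constraint determines $\Sigma$ linearly from $(S,\xi)$, and the second says that $X=0$, $Y=0$. In Case P we have $q=0$ and $\cB$ is positive definite. In Case L, Lemma \ref{le:kato} applies.

The derivatives of $\psi$ solve $\Div(\mathbf AD\de_i\psi)=0$. By the claim, compactness of $\cK\cap\{P\ge\lambda\}$ and the convergence $H_k\to H$, there is $N$ such that for large $k$
\begin{equation}\label{subsol}
\Div(\mathbf A\,De^{NP})\ge c\,|D^2\psi|^2\qquad\text{on }\{P\ge\lambda\}.
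\end{equation}
On this set $\mathbf A$ is uniformly elliptic.

\emph{Step 2: one scale.} The equation is invariant under $\psi\mapsto\psi(y_0+s\,\cdot)/s$, so we work in $\Cu_1$. Suppose that
\[
P_1:=\sup_{\Cu_1}P>2\lambda,\qquad \sup_{\Cu_{1/4}}P\ge P_1-\nu .
\]
We show that, if $\nu$ is small, the second alternative holds in $B_{1/8}$.

Let $v:=e^{NP_1}-e^{N\max\{P,\lambda\}}$, so that $0\le v\le C$, and redefine $\mathbf A$ as the identity on $\{P\le\lambda\}$. By \eqref{subsol} and the usual truncation argument,
\begin{equation}\label{super}
\int\mathbf ADv\cdot D\zeta\ge c\int_{\{P>\lambda\}}\zeta\,|D^2\psi|^2
\end{equation}
for all nonnegative Lipschitz $\zeta$ with compact support. Since $\inf_{\Cu_{1/4}}v\le C\nu$, the weak Harnack inequality \cite[Thm.~8.18]{GT} gives $\int_{\Cu_{1/2}}v\le C\nu$. Insert $\zeta=\eta^2(v+\nu)^{-1/2}$ in \eqref{super}, with a cutoff $\eta$ between $\Cu_{1/4}$ and $\Cu_{1/2}$. By Young's inequality the left side is at most $C\int|D\eta|^2(v+\nu)^{1/2}$. Hence
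\[
\big|\Cu_{1/4}\cap\{P\le\tfrac32\lambda\}\big|\le C\nu,\qquad\int_{\Cu_{1/4}\cap\{P>\lambda\}}|D^2\psi|^2\le C\sqrt\nu .
\]

Take a smooth $\chi$ equal to $0$ below $\lambda$ and to $1$ above $\frac32\lambda$, and let $V:=\chi(P)\,(1,D\psi)$. Then $\|DV\|_{L^2(\Cu_{1/4})}=o(1)$, where $o(1)$ refers to $\nu\to0$ and is uniform in $\psi$ and $k$. By Poincar\'e's inequality there is a value $p_0$ of $D\psi$ with $P(p_0)\ge\frac32\lambda$ and $\|V-(1,p_0)\|_{W^{1,2}(\Cu_{1/4})}=o(1)$. We apply the one-dimensional Sobolev embedding in $t$. For $x$ outside a set of measure $o(1)$, it gives
\[
\sup_{|t|<1/4}|D\psi(t,x)-p_0|=o(1).
\]
The function $u:=\psi-p_0\cdot y$ has bounded spatial gradient. The last display shows that $\nabla u(0,\cdot)$ is small in measure, so $\osc u(0,\cdot)=o(1)$. It also shows that $u(t,x)-u(0,x)=o(1)$ outside the exceptional set of $x$, and hence for all $x$ by the spatial Lipschitz bound. Thus $\osc_{\Cu_{1/4}}u=o(1)$. For a fixed small $\nu$, Theorem \ref{th:savin} gives the second alternative in $B_{1/8}$.

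\emph{Step 3: iteration.} Since $P$ is bounded on $\cK$, there is $i\le C/\nu$ such that the suprema of $P$ over $\Cu_{4^{-i}r_0}(y_0)$ and $\Cu_{4^{-i-1}r_0}(y_0)$ differ by at most $\nu$. Either the first supremum is at most $2\lambda$, or Step 2 applies at this scale.
\end{proof}

The last estimate does not need the no-cone condition.

\begin{lemma}\label{le:H2}
In Cases P and L, let $\cN_k:=\sum_{i=1}^dD^2H_k(D\psi_k)D\de_{x_i}\psi_k\cdot D\de_{x_i}\psi_k$. Then $|\de_t\psi_k|+|\nabla\psi_k|^2+\cN_k$ is bounded in $L^1_{\rm loc}(\Cyl)$.
\end{lemma}
\begin{proof}
Let $E(s)$ be the left side of \eqref{energy} with $s'=1-s$. Then $E\le C(1+\sqrt{-E'})$ on $(0,\frac12)$, which implies $E(s)\le C/s$.

Next, $\cN_k=\Div(\mathbf ADg)$ with $\mathbf A=D^2H_k(D\psi_k)$. By \eqref{hess}, the time component of $\mathbf ADg$ is $h''\,b\cdot\dot b/g$, and its normal component on the lateral boundary is $\mu\,\de_{\nn}g\le0$. Moreover $\cN_k\ge h''|\dot b|^2/g$. For $\eta\in C_c^\infty(0,1)$, integration over $(0,1)\times\Omega_k$ gives
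\[
\int\eta^2\cN_k\le2\int|\eta\eta'|\,(2h'')^{1/2}\cN_k^{1/2}.
\]
We conclude by \eqref{hbounds}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Smoothness of the moving part}
\begin{proof}[Proof of Theorem \ref{th:smooth}]
By Lemma \ref{le:H2}, after adding constants and passing to a subsequence, $\psi_k\to\psi$ in $L^1_{\rm loc}$ and $\nabla\psi_k\rightharpoonup\nabla\psi$ in $L^2_{\rm loc}$. We may also assume that $|\de_t\psi_k|+|\nabla\psi_k|^2+\cN_k$ converges weakly$^*$ to a Radon measure $\mathfrak n$, and that the integrand of $\cG(\psi_k)$ tends to $0$ almost everywhere.

This integrand is at least $c|\ww-\Mob(\rho)\nabla\psi_k|^2$, so $\ww=\Mob(\rho)\nabla\psi$. Almost everywhere on $\{\ww\ne0\}$ we have $0<\rho<M$, so that the convex function $\phi$ is differentiable at $(\rho,\ww)$. Approximate subgradients at such a point converge to the gradient, and hence
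\begin{equation}\label{ae}
D\psi_k\to\bar p:=D\phi(\rho,\ww)\in\cU\qquad\text{a.e.\ on }\{\ww\ne0\}.
\end{equation}

Let $\cO$ be the open set of points having a neighbourhood on which, for large $k$, $D\psi_k$ is bounded in $C^{1,\beta}$ and stays in a compact subset of $\cU$. In $\cO$ the limit $\psi$ is $C^{2,\beta}$, and the vanishing of the gap gives $(\rho,\ww)=DH(D\psi)$. So $\psi$ solves the elliptic equation $\Div DH(D\psi)=0$. It is smooth by Schauder theory, and analytic under the stated assumption by \cite{Mor}. It remains to prove that almost every point of $\{\ww\ne0\}$ belongs to $\cO$.

Almost every $y_0\in\{\ww\ne0\}$ is a density point of this set, is a point of approximate continuity of $\bar p$, and satisfies $\mathfrak n(\overline{\Cu_r(y_0)})=O(r^{1+d})$. Fix such a point and let $p_0:=\bar p(y_0)$. Take $r_i\to0$, any sequence $k_i$ that grows sufficiently fast, and
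\[
u_i(y):=r_i^{-1}\psi_{k_i}(y_0+r_iy)-p_0\cdot y,\qquad y\in\Cu_1 .
\]
We claim that $\osc_{\Cu_{1/2}}u_i\to0$. Since the $k_i$ can be chosen freely beyond given thresholds, the claim implies that Theorem \ref{th:savin} applies at some fixed scale for all large $k$. Then $y_0\in\cO$.

\emph{Smallness in $L^2$.} By the choice of $y_0$ and \eqref{ae},
\begin{equation}\label{ui}
\int_{\Cu_1}\big(|\de_tu_i|+|\nabla u_i|^2\big)\le C,\qquad Du_i\to0\ \text{ in measure}.
\end{equation}
Take $\chi\in C_c^\infty(\cU)$ equal to $1$ near $p_0$. Where $D\psi_k\in\operatorname{supp}\chi$, the equation and uniform ellipticity give $|D^2\psi_k|^2\le C\cN_k$. So $\chi(p_0+Du_i)$ has gradient $O(r_i)$ in $L^2$, and it tends to $1$ in $W^{1,2}(\Cu_1)$.

Consider the segments crossing $\Cu_1$ parallel to a given axis. Outside a family of vanishing measure, $\chi(p_0+Du_i)$ is positive on the whole segment, so that $|Du_i|\le C$ on it. By \eqref{ui}, the oscillation of $u_i$ along these segments tends to $0$ in measure. Joining two points by $d+1$ coordinate segments, we find that $u_i(y)-u_i(y')\to0$ in measure on $\Cu_1\times\Cu_1$. After subtracting constants, $u_i\to0$ in measure.

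The Gagliardo--Nirenberg inequality in $x$ gives, for compactly supported $f$,
\begin{equation}\label{GN}
\int|f|^{2+2/d}\le C\sup_t\|f(t)\|_{L^1}^{2/d}\,\|\nabla f\|_{L^2}^2\le C\|\de_tf\|_{L^1}^{2/d}\,\|\nabla f\|_{L^2}^2 .
\end{equation}
Its version on a cube, together with \eqref{ui}, bounds $u_i$ in $L^{2+2/d}(\Cu_1)$. Hence $u_i\to0$ in $L^2(\Cu_1)$.

\emph{Smallness in $L^\infty$.} The field $G:=DH_{k_i}(p_0+Du_i)-(\bar\rho,0)$ is divergence free. By \eqref{hbounds}, convexity and \eqref{coer},
\[
|G|\le C(1+|\nabla u_i|),\qquad G\cdot Du_i\ge c\,(|\de_tu_i|+|\nabla u_i|^2)-C .
\]
Test with $f=\eta^2v$, where $v=(u_i-l)_+$ and $0\le\eta\le1$ is a cutoff. This gives
\begin{equation}\label{cacc}
\|\de_tf\|_{L^1}+\|\nabla f\|^2_{L^2}\le C\big(1+\|D\eta\|_\infty^2\big)\int_{\operatorname{supp}\eta}\big(v^2+\mathbf 1_{\{v>0\}}\big).
\end{equation}
Fix $e>0$, and set $l_j:=e(1-2^{-j})$, $s_j:=\frac12(1+2^{-j})$ and $U_j:=\int_{\Cu_{s_j}}(u_i-l_j)_+^2$. Then $|\Cu_{s_j}\cap\{u_i>l_{j+1}\}|\le4^{j+1}e^{-2}U_j$. Apply \eqref{cacc} at the level $l_{j+1}$, then \eqref{GN} and H\"older's inequality, to obtain
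\[
U_{j+1}\le C_e^{\,j+1}\,U_j^{1+2/(d+1)}.
\]
For large $i$, $U_0$ is so small that $U_j\to0$. Thus $u_i\le e$ on $\Cu_{1/2}$. The same argument applies to $-u_i$, and the claim follows.
\end{proof}

\subsection{Continuity of the momentum}
\begin{proof}[Proof of Theorem \ref{th:cont}]
By Proposition \ref{pr:alt}, the functions $P(D\psi_k)$ are locally bounded and equicontinuous. We choose the subsequence in the previous proof so that they converge locally uniformly to a function $P_\infty$. The gradient bound follows from Proposition \ref{pr:lip}.

On $\cO$ we have $P_\infty=P(D\psi)>0$. Conversely, if $P_\infty(y_0)>2\lambda>0$, then the second alternative of Proposition \ref{pr:alt} holds at $y_0$ for all large $k$, and $y_0\in\cO$. Thus $\cO=\{P_\infty>0\}$.

Represent $\ww$ by $D_bH(D\psi)\neq0$ on $\cO$ and by $0$ elsewhere. Since $D_bH=\mu b$, and $\mu(z_\pm)=0$ in Case L,
\[
e(\lambda):=\sup\{|D_bH(p)|:\ p\in\cK\cap\cU,\ P(p)\le2\lambda\}\to0\qquad\text{as }\lambda\to0 .
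\]
Let $k\to\infty$ in Proposition \ref{pr:alt}. On every ball $B_r(y_0)$, either $|\ww|\le e(\lambda)$, or $\ww$ is Lipschitz with a constant depending only on $K,\lambda,r_0$ and $\Mob$. This is the asserted modulus of continuity.

In Case P, $|\nabla\psi_k|^2/2\to P_\infty$. So $\nabla\psi$ vanishes outside $\cO$ and tends to $0$ at $\de\cO\cap\Cyl$, and it is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:power}]
Let $\Lambda:=\max_i\|\rho_i\|_\infty$. The distance is finite and the geodesic is unique \cite[\S3.4 and Rem.~4.14]{CLSS}. By \cite[Thm.~4.13]{CLSS}, $\int_\Omega\rho^s$ is convex along it for every $s\ge2$. Letting $s\to\infty$ gives $\rho\le\Lambda$.

Let $M:=\Lambda+2$ and $f(r):=N\sqrt{M-r}$, with $N$ so large that $f\ge\Mob+1$ on $[0,\Lambda+1]$. Take a smooth convex $\Theta$ with $\Theta(s)=|s|$ for $|s|\ge1$, and put
\[
\tilde\Mob:=\tfrac12\big(\Mob+f-\Theta(\Mob-f)\big).
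\]
Then $\tilde\Mob\le\Mob$ and $\tilde\Mob''<0$. Moreover $\tilde\Mob=\Mob$ on $[0,\Lambda+1]$ and $\tilde\Mob=f$ near $M$, so $\tilde\Mob$ is in Case P. Replacing $\Mob$ by $\tilde\Mob$ does not decrease any action, and it leaves that of $(\rho,\ww)$ unchanged. Hence $(\rho,\ww)$ is also the geodesic for $\tilde\Mob$.
\end{proof}

\subsection{The singular geodesic}
\begin{proof}[Proof of Theorem \ref{th:cone}]
We compare the geodesic with a self-similar solution, at the level of the mass contained in balls.

\emph{Step 1: symmetry.} By uniqueness, the geodesic is invariant under orthogonal maps and under $(t,\rho,\ww)\mapsto(1-t,M-\rho,\ww)$. So $\rho$ is radial, $\ww=Jx/|x|$ with $J$ radial, and $\rho(\frac12,\cdot)=M/2$. Write $r=|x|$ and $\tau=t-\frac12\in[0,\frac12]$, and define
\[
u(\tau,r):=\int_0^r\rho(\tau,r')\,r'^{\,d-1}dr',\qquad u_0(r):=u(0,r)=\frac{Mr^d}{2d}.
\]
The function $u$ is continuous and in $W^{1,2}$, with $\de_ru=r^{d-1}\rho$ and $\de_\tau u=-r^{d-1}J$. Up to a constant factor, the action on a rectangle $\mathcal R=(0,\frac12)\times(0,r_1)$ is
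\[
\cE(u)=\int_{\mathcal R}\phi(r^{1-d}\de_ru,-r^{1-d}\de_\tau u)\,r^{d-1}\,dr\,d\tau,
\]
where $\phi$ now has a scalar second argument.

\emph{Step 2: comparison.} Let $\bar u$ be Lipschitz on $\mathcal R$, with associated density $\bar\varrho$ and flux $\bar J$. Suppose that there are bounded functions $(a,b)\in\de\phi(\bar\varrho,\bar J)$ with $\de_\tau b-\de_ra\ge0$ in distributions. We claim that $u\le\bar u$ on $\de\mathcal R$ implies $u\le\bar u$ in $\mathcal R$.

Indeed, $v:=(u-\bar u)_+\in W_0^{1,2}(\mathcal R)$ satisfies
\[
\cE(\bar u+v)-\cE(\bar u)\ge\int_{\mathcal R}(a\,\de_rv-b\,\de_\tau v)\ge0 .
\]
Since $\cE(u-v)+\cE(\bar u+v)=\cE(u)+\cE(\bar u)<\infty$, we get $\cE(u-v)\le\cE(u)$. Replacing $u$ by $u-v$ gives an admissible pair, so $v=0$ by uniqueness.

\emph{Step 3: mass leaves a fixed ball at a positive rate.} Fix $r_0\in(0,2^{-1/d})$ and $0\le\chi\in C_c^\infty(0,2^{-1/d})$ with $\chi(r_0)=1$. For small $\kappa>0$ let
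\[
\bar u:=u_0(r)-\kappa(\tau+\tau^2)\chi(r),\qquad b:=\bar J/\Mob(\bar\varrho),\qquad a:=-\tfrac12\Mob'(\bar\varrho)b^2 .
\]
Here $\bar J=\kappa(1+2\tau)r^{1-d}\chi$, and $\bar\varrho=M/2+O(\kappa)$ in $C^1$. Thus $\de_\tau b\ge c\kappa\chi$ and $|\de_ra|\le C\kappa^2\chi$, so that $\de_\tau b-\de_ra\ge0$.

We have $u=\bar u$ for $\tau=0$ and for $r\in\{0,1\}$. At $\tau=\frac12$ we have $u\le u_0$, and $u=0\le\bar u$ on the support of $\chi$. Step 2 with $r_1=1$ gives
\begin{equation}\label{hopf}
u(\tau,r_0)\le u_0(r_0)-\kappa\tau .
\end{equation}

\emph{Step 4: the cone.} Since $\Mob$ is symmetric and $NC(\Mob,d)$ fails, the solution $q$ of \eqref{ODE} with $n=d$ exists on $[0,z_+)$. It is integrable by Lemma \ref{le:profile}(i). For $\lambda>0$ and $0<z<z_+$ put
\begin{gather*}
b(z):=\lambda\exp\Big(\frac12\int_0^zq\Big),\qquad s(z):=b\Big(z+\frac1q\Big),\\
a(z):=-\tfrac12zb^2,\qquad \bar\varrho(z):=-h'(z),\qquad \bar J(z):=\mu b .
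\end{gather*}
Then $\lambda\le b\le C\lambda$, and \eqref{ODE} gives
\[
\frac{s'}s=-\frac1{d-1}\Big(\frac1{\sigma q}+\frac q2\Big)<0 .
\]
So $s$ decreases from $+\infty$ to a limit $c_*\ge\lambda z_+>0$. Using \eqref{hrel} we find
\begin{equation}\label{ss}
\begin{aligned}
-s\bar\varrho'+\bar J'+(d-1)\bar J\frac{s'}s&=\mu b\Big[\frac{z+1/q}\sigma-\frac z\sigma+\frac q2-\frac1{\sigma q}-\frac q2\Big]=0,\\
a'+sb'&=0 .
\end{aligned}
\end{equation}
Define $z(\tau,r)$ by $s(z)=r/\tau$ for $r>c_*\tau$, and $z:=z_+$ for $r\le c_*\tau$. Composing with $z(\tau,r)$, we obtain functions $\bar\varrho,\bar J,a,b$ which are bounded, continuous for $\tau>0$, and smooth off the line $r=c_*\tau$. For $r\le c_*\tau$ we have $\bar\varrho=\bar J=0$, and $a,b$ are constant. By \eqref{ss} and continuity across the line,
\[
\de_\tau(r^{d-1}\bar\varrho)+\de_r(r^{d-1}\bar J)=0,\qquad \de_\tau b=\de_ra
\]
in distributions. Also $(a,b)\in\de\phi(\bar\varrho,\bar J)$ everywhere; in the vacuum region this holds because $H(a,b)=0$.

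As $\tau\to0$ we have $z\to0$ and $\bar\varrho\to M/2$. Hence the mass function $\bar u\ge0$ of $\bar\varrho$ is Lipschitz, with $\bar u(0,\cdot)=u_0$ and $\bar u(\tau,r_0)\ge u_0(r_0)-C\lambda\tau$.

\emph{Step 5: conclusion.} Choose $\lambda$ with $C\lambda\le\kappa$, and apply Step 2 with $r_1=r_0$. The boundary inequality holds at $r=r_0$ by \eqref{hopf}. It holds at $\tau=\frac12$ because $u=0$ there, and it is an equality on the other two sides. So $u\le\bar u$, and $\rho=0$ for $r<\min\{c_*\tau,r_0\}$. The saturated cone is obtained by symmetry.

For almost every small $r$ it follows that
\[
\frac{c_*}r\int_0^{r/c_*}J(\tau,r)\,d\tau=\frac{c_*}{r^d}\,u_0(r)=\frac{c_*M}{2d}>0 .
\]
If $\ww$ had a representative continuous at $(\frac12,0)$, its value there would be invariant under orthogonal maps, and hence zero. This contradicts the last identity.
\end{proof}

\section*{Final remarks and open problems}
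The results above show that the formal system \eqref{geo} holds classically wherever a geodesic moves mass. Several finer questions remain open.
\begin{itemize}
\item[-] Our continuity statements are interior. We have not studied the behaviour of $\ww$ at $\de\Omega$, nor at $t=0,1$ for regular endpoints.
\item[-] The modulus of continuity in Theorem \ref{th:cont} is uniform but not explicit. We do not know whether $\ww$ is H\"older continuous, or how regular the free boundary $\de\cO$ is.
\item[-] When the no-cone condition fails, Theorem \ref{th:smooth} confines the discontinuities of $\ww$ to $\de\cO$. We do not know whether $\ww$ is locally bounded in this case. For $r(1-r)$ and $d=6$ it is natural to ask whether the discontinuities are isolated.
\item[-] For mobilities in Case L which are not symmetric, we have only shown that the no-cone condition is sufficient.
\end{itemize}

\end{document}
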